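\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsthm,amsmath}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}

\title{A Direct Proof of the Blow-Up Estimate for\\ Cohomogeneity-One Quasi-Einstein Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $G/H$ be a monotypic homogeneous space of a compact Lie group, with no one-dimensional isotropy summand. Buttsworth proved that an invariant quasi-Einstein metric on $G/H\times(0,T]$ with parameter $m>0$ blows up no faster than $1/t$ as $t\to0$. We give a short, self-contained proof, based on the maximum principle and an inequality for three positive numbers. We also give a short proof of his existence theorem for the Dirichlet problem when $0\le m\le1$, and show that this second theorem fails for every $m>1$.
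\end{abstract}

\section{Introduction}
Fix $m\ge0$ and $\lambda\in\mathbb{R}$. A Riemannian metric $g$ and a smooth function $u$ form a \textit{quasi-Einstein metric} if
\begin{equation}\label{QE}
Ric(g)+Hess(u)-m\,du\otimes du=\lambda g.
\end{equation}
The solutions with $m=0$ are the gradient Ricci solitons. When $1/m$ is a positive integer, \eqref{QE} describes the base of an Einstein warped product with fibre of dimension $1/m$; see \cite{KimKim}. On a cylinder $G/H\times(0,1)$, invariant solutions are governed by a system of ODEs, and Buttsworth \cite{B} addressed two questions about this system.

The first is how fast a solution can become singular. Solutions that close up smoothly at a singular orbit, constructed in \cite{EW,Buzano,Wink}, blow up like $1/t$. The main result of \cite{B} says that, for $m>0$ and under a mild assumption on $G/H$, no solution blows up faster. The proof there is by contradiction. It selects points, rescales and passes to a limit, and it needs a lower bound for the Ricci curvature of the orbits in order to know that the limit is non-trivial. That bound is deduced from Bochner's theorem and from Graev's compactification \cite{Graev} of the space of invariant metrics, which uses a moment map and contractions of Lie algebras. We know of no other proof.

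The argument given here is direct and needs none of these tools. A Riccati inequality shows that the orbit metric changes by a bounded factor between times $t$ and $2t$. The maximum principle then bounds one weighted sum of Ricci eigenvalues at some time in between. The weights are $2,4,8,\dots$, assigned in the order of the eigenvalues of the metric, and a few lines of algebra show that this one sum controls the curvature terms.

The algebraic step has close relatives. B\"ohm's algebraic proof of Bochner's theorem \cite[Section 2]{Bohm} finds a preferred eigendirection of the metric with positive Ricci curvature, and Lemma \ref{ALG} can be seen as a version that involves all the eigendirections at once. The gap theorem of B\"ohm, Lafuente and Simon \cite[Theorem 4]{BLS} bounds the full curvature of a homogeneous space by its Ricci curvature. Pediconi \cite{Ped} showed that the directions which shrink with bounded curvature are toral, a fact reflected in parts (i) and (ii) of Lemma \ref{CURV}. We do not use any of these results.

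The second question is the Dirichlet problem. Following earlier work on Einstein metrics \cite{BE}, it is treated in \cite{B} by perturbing from cylinders of length zero, using a priori estimates and Schauder degree theory. We keep the idea of perturbing from length zero, but solve the limiting problem explicitly, after which the implicit function theorem suffices. This gives existence for arbitrary data when $0\le m\le1$, a range that includes solitons and all warped products. For $m>1$ a restriction on the data appears. We show by an example on $\mathbb{S}^2\times\mathbb{S}^2$ that some restriction is necessary, so the existence theorem of \cite{B} needs to be corrected in that range.

\section{Preliminaries and Main Results}

\subsection{Cohomogeneity One Riemannian Metrics}
Throughout, $G$ is a compact Lie group and $G/H$ is a connected homogeneous space of dimension $d$. Fix an $\mathrm{Ad}(G)$-invariant inner product $Q$ on the Lie algebra $\mathfrak{g}$ of $G$, and a $Q$-orthogonal splitting
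\[
\mathfrak{g}=\mathfrak{h}\oplus\mathfrak{m},\qquad \mathfrak{m}=\mathfrak{m}_1\oplus\cdots\oplus\mathfrak{m}_n,
\]
where $\mathfrak{h}$ is the Lie algebra of $H$ and the $\mathfrak{m}_p$ are irreducible $\mathrm{Ad}(H)$-modules. We always impose the \textit{monotypic} condition.
\begin{hypothesis}\label{MONO}
The modules $\mathfrak{m}_1,\dots,\mathfrak{m}_n$ are pairwise inequivalent.
\end{hypothesis}

It is convenient to index everything by basis vectors instead of modules. Let $X_1,\dots,X_d$ be a $Q$-orthonormal basis of $\mathfrak{m}$, each of whose members lies in some $\mathfrak{m}_p$. Let $V$ be the space of all $y\in\mathbb{R}^d$ such that $y_i=y_j$ whenever $X_i$ and $X_j$ lie in the same module. We write $\tr(y)=\sum_iy_i$, $|y|^2=\sum_iy_i^2$ and $I=(1,\dots,1)$. The invariant metrics on $G/H$ correspond to the vectors $y\in V$: the $X_i$ are orthogonal, with squared lengths
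\[
x_i=e^{2y_i}.
\]
With $B$ the Killing form of $\mathfrak{g}$ and $(Z_l)$ a $Q$-orthonormal basis of $\mathfrak{h}$, set
\[
\beta_i=-B(X_i,X_i),\qquad \gamma_{ijk}=Q([X_i,X_j],X_k)^2,\qquad \zeta_i=\sum_l\big|[X_i,Z_l]\big|_Q^2 .
\]
The numbers $\gamma_{ijk}$ are symmetric in $i,j,k$ and vanish unless these indices are distinct. By \cite[Corollary 7.38]{Besse}, the Ricci eigenvalues form the vector $r(y)\in V$ given by
\begin{equation}\label{RIC}
r_i(y)=\frac{\beta_i}{2x_i}+\sum_{j,k}\gamma_{ijk}\frac{x_i^2-2x_j^2}{4x_ix_jx_k}.
\end{equation}

Now consider an invariant function $u(t)$ and a metric
\begin{equation}\label{MET}
g=h^2\,dt\otimes dt+g_t,
\end{equation}
where $g_t$ corresponds to $y(t)\in V$. After a change of parameter, $h>0$ is constant. In terms of $L=y'$ and $\xi=\tr(L)-u'$, equation \eqref{QE} is the system
\begin{equation}\label{SYS}
\begin{split}
\xi'&=-|L|^2-m(\tr(L)-\xi)^2-h^2\lambda,\\
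L'&=-\xi L+h^2\big(r(y)-\lambda I\big).
\end{split}
\end{equation}
This reduction is standard; see \cite[Proposition 1.14]{GZ} and \cite[Section 2.1]{B}.

\subsection{Singular Solutions}
Following \cite{B}, we measure the size of a solution of \eqref{SYS} by the function $M\ge0$ with
\[
M^2=\xi^2+|L|^2+R(y),\qquad R(y)=\sum_i\frac{\beta_i}{x_i}+\sum_{i,j,k}\gamma_{ijk}\frac{x_i}{x_jx_k}.
\]
In \cite{B} the sum over $i$ has one term for each module instead of one for each basis vector, so our $R$ is at least as large as the one used there. The main theorem needs one further assumption.
\begin{hypothesis}\label{DIM}
No module $\mathfrak{m}_p$ is one-dimensional.
\end{hypothesis}
\begin{theorem}[{\cite[Theorem 2.5]{B}}]\label{MAIN}
Let $G/H$ satisfy Hypotheses \ref{MONO} and \ref{DIM}, and let $m>0$, $h>0$ and $\lambda\in\mathbb{R}$. Then every solution of \eqref{SYS} on $(0,T]$ satisfies
\[
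\sup_{0<t\le T}tM(t)<\infty.
\]
\end{theorem}
\begin{remark}\label{CONN}
If $H$ is connected, then Hypothesis \ref{DIM} forces $\zeta_i>0$ for all $i$. Indeed, the vectors of $\mathfrak{m}_p$ that commute with $\mathfrak{h}$ are then fixed by $H$, and each non-zero one would span a submodule. The proof in \cite{B} relies on this implication. It is available when $G$ is connected and $G/H$ is simply connected. We assume neither, at the cost of one extra step, Lemma \ref{DISC}. When $H$ is connected that step can be skipped, and our bound for $tM(t)$ on $(0,T/8]$ is the same for all solutions.
\end{remark}

\subsection{Dirichlet Conditions}
Given $a,b\in V$ and $u_0,u_1\in\mathbb{R}$, the Dirichlet problem asks for a solution of \eqref{QE} of the form \eqref{MET} on $G/H\times[0,1]$ such that
\begin{equation}\label{BC}
y(0)=a,\qquad y(1)=b,\qquad u(0)=u_0,\qquad u(1)=u_1.
\end{equation}
Put $D=b-a$ and $\kappa=m\tr(D)^2+(1-m)|D|^2$.
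\begin{theorem}\label{DIR}
Let $G/H$ satisfy Hypothesis \ref{MONO}, and let $\lambda\in\mathbb{R}$. If $\kappa>-\pi^2$, then the Dirichlet problem has a solution for every sufficiently small $h>0$. In particular, this holds for all boundary data when $0\le m\le1$.
\end{theorem}
Existence is asserted in \cite[Theorem 2.7]{B} for all data and all $m\ge0$. Our last result shows that the statement cannot be proved in that generality.
\begin{theorem}\label{CEX}
Let $G=SO(3)\times SO(3)$, $H=SO(2)\times SO(2)$, $\lambda=0$ and $m>1$. Suppose that $D$ equals $\delta$ on one factor of $G/H=\mathbb{S}^2\times\mathbb{S}^2$ and $-\delta$ on the other. If $|\delta|$ exceeds a constant depending only on $m$, then the Dirichlet problem has no solution for any $h>0$.
\end{theorem}
Sections 3, 4 and 5 contain the proofs of Theorems \ref{MAIN}, \ref{DIR} and \ref{CEX} respectively.

\section{Singularity Analysis}
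We begin with the algebra. Since $\mathrm{ad}(X_i)$ is skew-symmetric, $\beta_i$ is the sum of the squares of its matrix entries. Splitting this matrix into blocks along $\mathfrak{h}\oplus\mathfrak{m}$ gives the identity $\beta_i=2\zeta_i+\sum_{j,k}\gamma_{ijk}$ of Wang and Ziller \cite[Lemma 1.5]{WZ}. Hence \eqref{RIC} takes the known form (cf.\ \cite[Section 2.2]{Ped})
\begin{equation}\label{RIC2}
r_i=\frac{\zeta_i}{x_i}+\frac12\sum_{j<k}\gamma_{ijk}\frac{x_i^2-(x_j-x_k)^2}{x_ix_jx_k}.
\end{equation}

\begin{lemma}\label{ALG}
If the basis is numbered so that $x_1\le\dots\le x_d$, then
\begin{equation}\label{KEY}
\sum_i2^ir_i\ \ge\ \sum_i\frac{\zeta_i}{x_i}+\sum_{i<j<k}\gamma_{ijk}\left(\frac{x_k-x_j}{x_ix_j}+\frac1{x_j}\right).
\end{equation}
\end{lemma}
\begin{proof}
Fix $i<j<k$ and write $a\le b\le c$ for $x_i,x_j,x_k$. By \eqref{RIC2}, this triple contributes
\[
\frac{\gamma_{ijk}}{2abc}\Big(2^k\big[c^2-(b-a)^2\big]+2^j\big[b^2-(c-a)^2\big]+2^i\big[a^2-(c-b)^2\big]\Big)
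\]
to the left-hand side. Call the first square bracket $P$. Then $P\ge c^2-b^2\ge0$, while the other two are at least $b^2-c^2\ge-P$. As $2^k-2^j-2^i\ge2$, the contribution is at least $\gamma_{ijk}P/(abc)$. Finally, $P=(c-b+a)(c+b-a)\ge(c-b+a)c$.
\end{proof}

We also need the usual Riccati comparison.
\begin{lemma}\label{RICC}
Let $q>0$ and $k\ge0$. If $f'\le-q(f^2-k^2)$ on $(t_0,t_1)$, then
\[
-k-\frac1{q(t_1-t)}\le f(t)\le k+\frac1{q(t-t_0)}.
\]
\end{lemma}
\begin{proof}
Wherever $v=f-k$ is positive, $v'\le-qv^2$. So if $v(t)>0$, then $v>0$ and $(1/v)'\ge q$ on $(t_0,t]$, which gives $1/v(t)\ge q(t-t_0)$. For the lower bound, apply the upper bound to $-f(t_0+t_1-t)$.
\end{proof}

Now fix a solution as in Theorem \ref{MAIN}. Replacing $t$ by $ht$ changes $M$ by a bounded factor, so we take $h=1$. The letter $C$ denotes positive constants that depend only on $G/H$, $Q$, $m$, $\lambda$ and $T$. Since $m>0$, the quadratic form $|L|^2+m(\tr(L)-\xi)^2$ in $(L,\xi)$ is positive definite. Thus, for some $q>0$,
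\[
\xi'\le-q(\xi^2+|L|^2)+|\lambda|,
\]
and Lemma \ref{RICC} gives
\begin{equation}\label{XI}
-C\le\xi(t)\le C/t\qquad(t\le T/2).
\end{equation}
Integrating the same inequality, we get $q\int_t^{2t}|L|^2\le\xi(t)-\xi(2t)+|\lambda|t\le C/t$ for $t\le T/4$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{OSC}
\int_t^{2t}|L|\le C\qquad(t\le T/4).
\end{equation}
In particular, each $x_i$ changes by a bounded factor on $[t,2t]$. The next lemma is the heart of the proof.

\begin{lemma}\label{CURV}
At every time $t\le T/4$:

(i) if $\zeta_i>0$, then $x_i\ge t^2/C$;

(ii) if $\gamma_{ijk}>0$, then at least two of $x_i,x_j,x_k$ are at least $t^2/C$;

(iii) $R(y)\le C/t^2+C/\min_ix_i$.
\end{lemma}
\begin{proof}
Maximise
\[
F(\sigma,s)=\sum_i2^{\sigma(i)}y_i(s)-A\left(\frac st-\frac32\right)^2
\]
over all permutations $\sigma$ of $\{1,\dots,d\}$ and all $s\in[t,2t]$. By \eqref{OSC}, the sum varies by at most $C$ as $s$ varies. We can therefore choose the constant $A$, independently of $t$, so that the maximum is attained at an interior point $s$. Renumber the basis so that the maximising permutation is the identity. Since no transposition increases $F$, we have $x_1(s)\le\dots\le x_d(s)$. The first and second derivative tests at $s$ give
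\[
\Big|\sum_i2^iL_i\Big|\le\frac At,\qquad \sum_i2^iL_i'\le\frac{2A}{t^2}.
\]
By \eqref{SYS} and \eqref{XI}, it follows that at time $s$
\[
\sum_i2^ir_i=\sum_i2^i(L_i'+\xi L_i+\lambda)\le\frac C{t^2}.
\]
The terms on the right of \eqref{KEY} are all non-negative, so each is at most $C/t^2$. This proves (i) and (ii) for the metric $y(s)$. It also proves (iii) for $y(s)$: if $i<j<k$ and $\gamma_{ijk}>0$, then the largest monomial that this triple contributes to $R$ is
\[
\frac{x_k}{x_ix_j}=\frac{x_k-x_j}{x_ix_j}+\frac1{x_i}\le\frac C{t^2}+\frac1{x_i}.
\]
By \eqref{OSC}, all three statements pass from $y(s)$ to $y(t)$.
\end{proof}

If $H$ is connected, Remark \ref{CONN} and part (i) already give $x_i\ge t^2/C$ for every $i$. The following lemma is needed only when $H$ is disconnected.

\begin{lemma}\label{DISC}
If $\zeta_i=0$, then $x_i/t^2$ is still bounded away from zero as $t\to0$.
\end{lemma}
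\begin{proof}
Put $\phi=e^{y_i}/t$. By \eqref{XI}, we can choose $T_0\le T/4$ and $C_1\ge2$ so that $2\le t\xi+3\le C_1$ and $4|\lambda|t^2\le1$ on $(0,T_0]$. Let $\epsilon<\phi(T_0)$ be small and positive. Wherever $\phi\le\epsilon$, Lemma \ref{CURV}(ii) gives $x_j,x_k\ge t^2/C$ whenever $\gamma_{ijk}>0$, and then \eqref{RIC2} gives $r_i\le C\epsilon^2/t^2\le1/(2t^2)$. Consider
\[
W=e^{y_i}\left(\xi+L_i+\frac2t\right)=(t\xi+3)\phi+t\phi'.
\]
Hypothesis \ref{DIM} implies $\xi'\le-2L_i^2-\lambda$. So wherever $\phi\le\epsilon$ in $(0,T_0]$,
\[
e^{-y_i}W'\le-\left(L_i-\frac1t\right)^2-\frac1{t^2}+r_i-2\lambda\le0.
\]
Suppose that $t<T_0$ and $\phi(t)<\epsilon$, and let $t_+$ be the first later time at which $\phi=\epsilon$. Then $\phi'(t_+)\ge0$, so $W(t)\ge W(t_+)\ge2\epsilon$. Consequently, $t\phi'\ge\epsilon$ wherever $\phi\le\epsilon/C_1$. If $\phi\le\epsilon/C_1$ held at some $t_0\le T_0$, it would therefore hold on all of $(0,t_0]$, and $\phi(t)\le\phi(t_0)-\epsilon\ln(t_0/t)$ would be negative for small $t$. Hence $\phi>\epsilon/C_1$ on $(0,T_0]$.
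\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
We now know that $\min_ix_i\ge t^2/C$ for $t\le T/4$, where $C$ may depend on the solution if Lemma \ref{DISC} was used. By Lemma \ref{CURV}(iii), $R(y)\le C/t^2$, and so $|r(y)|\le C/t^2$ by \eqref{RIC}. For $t\le T/8$, the second equation of \eqref{SYS}, together with \eqref{XI} and \eqref{OSC}, gives $\int_t^{2t}|L'|\le C/t$. Therefore
\[
|L(t)|\le\frac1t\int_t^{2t}|L|+\int_t^{2t}|L'|\le\frac Ct.
\]
With \eqref{XI}, this shows that $M(t)\le C/t$ on $(0,T/8]$. On $[T/8,T]$, the function $M$ is bounded by continuity.
\end{proof}

\section{The Dirichlet Problem}
We use the harmonic time coordinate familiar from homogeneous cosmology. Given a solution of \eqref{SYS} on $[0,1]$, put $\eta=\tr(y)-u$, so that $\eta'=\xi$. Define $s$ by $h\,dt=\sqrt\epsilon\,e^\eta\,ds$, with the constant $\epsilon>0$ chosen so that $s$ also runs from $0$ to $1$. With dots for $s$-derivatives, \eqref{SYS} becomes
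\begin{equation}\label{HARM}
\begin{split}
\ddot y&=\epsilon e^{2\eta}\big(r(y)-\lambda I\big),\\
\ddot\eta&=\dot\eta^2-|\dot y|^2-m(\tr(\dot y)-\dot\eta)^2-\epsilon\lambda e^{2\eta}.
\end{split}
\end{equation}
Conversely, a solution of \eqref{HARM} on $[0,1]$ with $\epsilon>0$ yields a solution of \eqref{SYS} with $h=\sqrt\epsilon\int_0^1e^\eta\,ds$. The conditions \eqref{BC} amount to prescribing $y$ and $\eta$ at $s=0$ and $s=1$.

\begin{lemma}\label{ZERO}
If $\kappa>-\pi^2$, then \eqref{HARM} with $\epsilon=0$ has a solution with the prescribed boundary values.
\end{lemma}
\begin{proof}
Take $y=a+sD$ and write $\tau=\tr(D)$. The remaining equation is
\[
\ddot\eta=(1-m)\dot\eta^2+2m\tau\dot\eta-|D|^2-m\tau^2 .
\]
If $m=1$, it is linear. Solutions of the associated homogeneous equation are constant or strictly monotone, so any boundary values can be attained. If $m\ne1$, the substitution $\nu=e^{(m-1)\eta-m\tau s}$ turns the equation into $\ddot\nu=\kappa\nu$, and we need a positive solution with given positive boundary values $\nu_0,\nu_1$. Let $S$ solve $\ddot S=\kappa S$ with $S(0)=0$ and $\dot S(0)=1$. Because $\kappa>-\pi^2$, we have $S>0$ on $(0,1]$, so $\nu=\big(\nu_0S(1-s)+\nu_1S(s)\big)/S(1)$ will do.
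\end{proof}

\begin{proof}[Proof of Theorem \ref{DIR}]
Solve \eqref{HARM} with the prescribed values of $y(0)$ and $\eta(0)$ and with $\dot y(0)=p\in V$, $\dot\eta(0)=z\in\mathbb{R}$. The map $(\epsilon,p,z)\mapsto(y(1),\eta(1))$ is defined and smooth near the point given by Lemma \ref{ZERO}. At $\epsilon=0$ we have $y(1)=a+p$. Also at $\epsilon=0$, the function $\partial\dot\eta/\partial z$ solves a scalar homogeneous linear ODE of first order with initial value $1$. It is therefore positive, and $\partial\eta(1)/\partial z>0$. Thus the derivative with respect to $(p,z)$ is block triangular and invertible. The implicit function theorem provides a smooth family of solutions with the prescribed boundary values for all small $\epsilon$. Along this family, $h=\sqrt\epsilon\int_0^1e^\eta\,ds$ is continuous and tends to $0$ with $\epsilon$, so it takes every small positive value.
\end{proof}

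\section{An Example of Non-existence for the Dirichlet Problem}
\begin{proof}[Proof of Theorem \ref{CEX}]
Suppose there is a solution, and write it in the form \eqref{HARM}. In this proof, $C$ depends only on $m$. Normalise $Q$ so that both spheres have radius one, and put $z=\dot\eta$ and $\tau=\tr(\dot y)$. Then
\begin{equation}\label{SPH}
\ddot y_i=\epsilon e^{2\eta-2y_i}>0,\qquad \dot z=z^2-m(\tau-z)^2-|\dot y|^2.
\end{equation}
The function $\tau$ is increasing and has integral $\tr(D)=0$, so it has a unique zero $s_1\in(0,1)$. Replacing $s$ by $1-s$ if necessary, we assume that $z(s_1)\ge0$. Now $z$ has the sign of $\xi$, which is non-increasing by \eqref{SYS}, so $\tau\le0\le z$ on $[0,s_1]$.

We first bound $\int_0^1|\tau|$. On $[0,s_1]$ we have $\dot z\le-(m-1)z^2-|\dot y|^2$, so Lemma \ref{RICC} gives
\[
\int_{s_1/4}^{s_1}|\dot y|^2\le z(s_1/4)\le\frac C{s_1}.
\]
Hence $|\dot y|\le C/s_1$ at some $s_-\in[s_1/4,s_1/2]$ and at some $s_+\in[3s_1/4,s_1]$. By the mean value theorem, each $\ddot y_i$ is at most $C/s_1^2$ somewhere in $[s_-,s_+]$. On $[0,s_+]$, the logarithmic derivative of $\ddot y_i$ is
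\[
2(z-\dot y_i)\ge-2\dot y_i(s_+)\ge-C/s_1.
\]
It follows that $0<\ddot y_i\le C/s_1^2$ on $[0,s_-]$, and so $|\dot y(0)|\le C/s_1$. Therefore
\[
\int_0^1|\tau|=2\int_0^{s_1}|\tau|\le2s_1|\tau(0)|\le C.
\]

Since $\tau$ is monotone, we deduce that $|\tau|\le C$ on $[\frac14,\frac34]$. On this interval, \eqref{SPH} gives
\[
\dot z\le-\tfrac{m-1}2z^2+C-|\dot y|^2.
\]
By Lemma \ref{RICC}, $|z|\le C$ on $[\frac38,\frac58]$. Integrating over the latter interval, we find a point $s_2$ with $|\dot y(s_2)|\le C$. All the $\dot y_i$ are increasing, so $|\dot y_1(s)-\dot y_1(s_2)|\le|\tau(s)-\tau(s_2)|$ for every $s$. Thus
\[
|\delta|\le\int_0^1|\dot y_1|\le|\dot y_1(s_2)|+|\tau(s_2)|+\int_0^1|\tau|\le C.\qedhere
\]
\end{proof}

\begin{remark}
The gap in the existence proof of \cite{B} lies in Lemma 4.3 of that paper. The explicit comparison function used in Cases 1b and 1c solves the stated ODE only when the constant denoted there by $s$ equals $1$. This has no bearing on the blow-up estimate.
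\end{remark}

\end{document}
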